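\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[Finite heat kernels on the integers]
{Finite heat kernels on the integers and intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be a second-order difference operator on $\Z$. A theorem of Iliev,
one direction of which goes back to Gr\"unbaum and Iliev, says that the heat
kernel of $L$ reduces to two Bessel functions with polynomial coefficients
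exactly when $L$ comes from the free operator $L_0=E+E^{-1}$ by Darboux
transformations at $\pm2$.

We give a short, self-contained proof of both directions. It rests on
conjugating $L$ to $L_0$, and uses neither the Toda flows nor commutative rings
of difference operators and their spectral curves. The same conjugation gives
quick proofs of Iliev's formula for the heat coefficients and of their relation
to the Toda lattice hierarchy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

For small $t$, the heat kernel of a Schr\"odinger operator
$\partial_x^2+V(x)$ is asymptotic to a series
\begin{equation*}
\frac{e^{-(x-y)^2/4t}}{\sqrt{4\pi t}}
\left(1+H_1(x,y)t+H_2(x,y)t^2+\cdots\right).
\end{equation*}
Iliev expressed the coefficients $H_k$ through the wave functions of the
Korteweg-de Vries hierarchy \cite{I1}. He then showed \cite{I2} that the series
terminates exactly for the potentials of Adler and Moser \cite{AM}, which
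arise from $V=0$ by rational Darboux transformations.

This paper is about the corresponding theorem on the integers. Let $E$ be the
shift, $Ef(n)=f(n+1)$, and let
\begin{equation}\label{1.1}
L=E+b_n+a_nE^{-1},\qquad L_0=E+E^{-1},
\end{equation}
where $a_n$ and $b_n$ are arbitrary complex sequences on $\Z$. The operator $L$
is called \emph{properly bordered} if $a_n\neq0$ for all $n$. Its heat kernel
is the matrix entry
\begin{equation*}
u(n,m;t)=(e^{tL})_{n,m}=\sum_{k=0}^\infty\frac{t^k}{k!}(L^k)_{n,m},
\end{equation*}
which is the only solution of $u_t=Lu$, $u(n,m;0)=\delta_{n,m}$ in formal power
series in $t$. For $L_0$ it is the Bessel function $I_{n-m}(2t)$. All that we
need about these functions is the generating series
\begin{equation}\label{1.2}
e^{t(z+z^{-1})}=\sum_{j\in\Z}I_j(2t)z^j.
\end{equation}
It shows that $I_{-j}(2t)=I_j(2t)=t^j/j!+O(t^{j+1})$ for $j\geq0$ and, after
differentiation in $z$, that
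\begin{equation}\label{1.3}
jI_j(2t)=t\left(I_{j-1}(2t)-I_{j+1}(2t)\right).
\end{equation}

The theorem in question is \cite[Theorem 6.3]{I3}. It states that the heat
kernel of a properly bordered $L$ has the form
\begin{equation}\label{1.4}
u(n,m;t)=(1+p_1(n,m;t))I_{n-m}(2t)+p_2(n,m;t)I_{n-m-1}(2t),
\end{equation}
with $p_1,p_2\in t\,\C[t]$ for all $n$ and $m$, if and only if $L$ is one of
the bispectral operators $L_{N_1,N_2}$ of Haine and Iliev \cite{HI}. These are
produced from $L_0$ by $N_1$ Darboux steps at $2$ followed by $N_2$ steps
at $-2$.

The finiteness of the kernel of $L_{N_1,N_2}$ was discovered by Gr\"unbaum and
Iliev \cite{GI}; for related results on Toda solitons see Haine \cite{H}. The
proof in \cite{GI,I3} relies on an orthogonality relation on a cuspidal curve
and on an interpolation argument in the ring of operators commuting with
$L_{N_1,N_2}$. The converse is the longer part, and the only proof that we know
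of is the one in \cite{I3}. There the heat coefficients are related to the Toda
flows, and certain combinations of these flows are shown to vanish. The
spectral curve is then computed, the rings of Laurent polynomials that can
occur are classified, and $L$ is recovered from the correspondence between
curves and commutative rings of difference operators \cite{Mum}.

Our proof goes directly from the heat kernel to an operator $Q$ with
$LQ=QL_0$, and back. In Section~\ref{se2} we write $L=WL_0W^{-1}$. The
coefficients of the Bessel expansion of $u(n,m;t)$ are then the Taylor
coefficients of a product $\psi_n(x)\psi_m^*(x)$, whose factors are the symbols
of $W$ and $W^{-1}$. Section~\ref{se3} derives from this the other two main
results of \cite{I3}; it is not used afterwards and may be skipped. In
Section~\ref{se4} we describe the operators $L_{N_1,N_2}$ in terms of
$\ker Q$, and in Section~\ref{se5} we prove the theorem. In one direction, the
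Bessel coefficients are read off from a single element of $\ker Q$. In the
other, \eqref{1.4} makes $\psi_1/\psi_0$ a rational function, and writing it in
lowest terms turns $W$ into the required $Q$, up to a power of $E$.

Several ingredients come from earlier work. Wave operators are a standard tool
of Sato's theory, see \cite{UT}. The idea of expressing heat coefficients by a
product of a wave function and its adjoint is from \cite{GI,I1,I3}, and for the
operators $L_{N_1,N_2}$ our Proposition~\ref{pr2.1} amounts to
\cite[(5.4)]{GI}. The link between odd polynomials and finite Bessel sums is
from \cite[Proposition 4.1]{GI} and \cite[Lemma 6.1]{I3}. It is also well known
that Darboux transformations can be encoded by an invariant kernel, or by a
factorization $PQ$ of a constant coefficient operator, see
\cite{BHY,HI,W} and \cite[\S6.1]{I3}. What we need of all this is proved below.
Our contribution is the use of the conjugation to $L_0$ for an arbitrary $L$,
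and the two arguments in Subsections \ref{ss5.1} and~\ref{ss5.2}.

\section{Wave operators and the heat kernel}\label{se2}

We identify a pseudo-difference operator $M=\sum_{k\leq d}c_k(n)E^k$ with the
matrix $M_{n,m}=c_{m-n}(n)$. If the sum is finite, $M$ is a \emph{difference
operator} and acts on all sequences. If $M$ is monic, that is $c_d=1$, then it
has an inverse, whose coefficients are polynomials in the shifts of the $c_k$.

By a \emph{wave operator} for $L$ we mean an operator
$W=\sum_{k\geq0}w_k(n)E^{-k}$ with $w_0=1$ and $LW=WL_0$. With $w_{-1}=0$, the
last equation reads
\begin{equation}\label{2.1}
w_k(n+1)-w_k(n)=w_{k-2}(n)-b_nw_{k-1}(n)-a_nw_{k-2}(n-1),\quad k\geq1.
\end{equation}
This can be solved for $w_1,w_2,\dots$ in turn, so wave operators exist. Write
$W^{-1}=\sum_{k\geq0}E^{-k}\cdot w_k^*(n)$, with the coefficients on the right,
and put
\begin{equation*}
\psi_n(x)=\sum_{k\geq0}w_k(n)x^k,\qquad
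\psi^*_n(x)=\sum_{k\geq0}w^*_k(n)x^k.
\end{equation*}
Both series have constant term $1$. The equations $LW=WL_0$ and
$W^{-1}L=L_0W^{-1}$ become
\begin{subequations}\label{2.2}
\begin{align}
\psi_{n+1}+xb_n\psi_n+x^2a_n\psi_{n-1}&=(1+x^2)\psi_n,\label{2.2a}\\
\psi^*_{n-1}+xb_n\psi^*_n+x^2a_{n+1}\psi^*_{n+1}&=(1+x^2)\psi^*_n.\label{2.2b}
\end{align}
\end{subequations}
For any $f\in1+x\,\C[[x]]$, the operator $Wf(E^{-1})$ is again a wave operator.
Passing to it makes the change
\begin{equation}\label{2.3}
\psi_n\mapsto f\psi_n,\qquad \psi_n^*\mapsto\psi_n^*/f,
\end{equation}
and does not affect the operator
\begin{equation*}
\Lambda=WEW^{-1},\qquad\text{which satisfies}\qquad \Lambda+\Lambda^{-1}=L.
\end{equation*}

\begin{Proposition}\label{pr2.1}
Let $n,m\in\Z$ and $l=m-n$. Then
\begin{align}
u(n,m;t)&=I_l(2t)+\sum_{j>l}(\Lambda^j)_{n,m}\,I_j(2t),\label{2.4}\\
\psi_n(x)\psi_m^*(x)&=1+\sum_{j>l}(\Lambda^j)_{n,m}\,x^{j-l}.\label{2.5}
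\end{align}
\end{Proposition}

\begin{proof}
Multiplying out $WE^jW^{-1}$ gives
\begin{equation}\label{2.6}
(\Lambda^j)_{n,m}=\sum_{i+k=j-l}w_i(n)w_k^*(m).
\end{equation}
This is $0$ for $j<l$ and $1$ for $j=l$, and it proves \eqref{2.5}. Each power
of $t$ in \eqref{1.2} carries a Laurent polynomial in $z$, so we may substitute
$z=\Lambda$. The result is $e^{tL}=\sum_jI_j(2t)\Lambda^j$, whose $(n,m)$ entry
is \eqref{2.4}.
\end{proof}

\section{The heat coefficients and the Toda flows}\label{se3}

In \cite{I3} the kernel is written as
$\sum_{k\geq0}\alpha_k(n,m)I_{n-m-k}(2t)$. The heat coefficients $\alpha_k$
vanish for $k<0$ and are determined recursively by
\begin{gather*}
\alpha_k(n,m)+\alpha_{k-2}(n,m)
=\alpha_k(n+1,m)+b_n\alpha_{k-1}(n,m)+a_n\alpha_{k-2}(n-1,m),\\
\alpha_{n-m}(n,m)=\delta_{n,m}\quad\text{for }n\geq m.
\end{gather*}
Taking matrix entries in $\Lambda^{j+1}+\Lambda^{j-1}=L\Lambda^j$ and
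$\Lambda^0=1$, we see that the solution is
\begin{equation}\label{3.1}
\alpha_k(n,m)=(\Lambda^{m-n+k})_{n,m}.
\end{equation}

The Toda lattice hierarchy consists of the commuting vector fields
$\X_k(L)=[(L^k)_+,L]$, where $M_+$ collects the nonnegative powers of $E$ in
$M$, see \cite{UT}. To define its reduced wave functions, write $L=SES^{-1}$
with $S=\sum_{k\geq0}\sigma_k(n)E^{-k}$, $\sigma_0=1$, and
$S^{-1}=\sum_{k\geq0}E^{-k}\cdot\sigma_k^*(n+1)$. Then
$\bar\Psi_n(z)=\sum_k\sigma_k(n)z^{-k}$ and
$\bar\Psi^*_n(z)=\sum_k\sigma^*_k(n)z^{-k}$.

\begin{Theorem}[{\cite[Theorems 3.1 and 4.4]{I3}}]\label{th3.1}
With $\nu=n-m-k$, we have
\begin{equation}\label{3.2}
\alpha_k(n,m)=\res_z\Bigg[\Bigg(z^k+\sum_{1\leq i\leq k/2}\frac{\nu}{i}
\binom{\nu+2i-1}{i-1}z^{k-2i}\Bigg)
\frac{\bar\Psi_n(z)\bar\Psi^*_{m+1}(z)}{z}\Bigg],
\end{equation}
where $\res_z$ is the coefficient of $z^{-1}$. For $k\geq1$, the vector field
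$\X_k'$ given by
\begin{equation}\label{3.3}
\begin{aligned}
\dot b_n&=\alpha_{k+1}(n+1,n)-\alpha_{k+1}(n,n-1),\\
\dot a_n&=a_n\left(\alpha_k(n,n)-\alpha_k(n-1,n-1)\right)
\end{aligned}
\end{equation}
equals $\sum_{0\leq i<k/2}c_{k,i}\X_{k-2i}$, where
$c_{k,i}=\frac{(-1)^ik}{k-2i}\binom{k-i-1}{i}$. In particular, the fields
$\X_k'$ commute.
\end{Theorem}

\begin{proof}
Let $C(y)=1+yC(y)^2$ be the Catalan series and $\zeta(z)=z/C(z^{-2})$, so that
$\zeta+\zeta^{-1}=z$. The equation $\Lambda=L-\Lambda^{-1}$ determines the
coefficients of $\Lambda=E+\cdots$ one at a time, hence
$\Lambda=S\zeta(E)S^{-1}$. Multiplying out as in \eqref{2.6}, we get from
\eqref{3.1}
\begin{equation*}
\alpha_k(n,m)=\res_z\left[z^{k-1}C(z^{-2})^{\nu}\,
\bar\Psi_n(z)\bar\Psi^*_{m+1}(z)\right].
\end{equation*}
Lagrange inversion gives
$C(y)^\nu=1+\sum_{i\geq1}\frac{\nu}{i}\binom{\nu+2i-1}{i-1}y^i$. The terms with
$i>k/2$ do not contribute to the residue, and \eqref{3.2} follows.

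Next, $[(\Lambda^k)_+,L]=[L,\Lambda^k-(\Lambda^k)_+]$. By \eqref{3.1}, the left
side is $\dot a_nE^{-1}$ plus higher powers of $E$, and the right side is
$\dot b_n$ plus lower powers, with $\dot a_n,\dot b_n$ as in \eqref{3.3}. Hence
$\X'_k(L)=[(\Lambda^k)_+,L]=[(\Lambda^k+\Lambda^{-k})_+,L]$. Finally,
$\Lambda^k+\Lambda^{-k}=2T_k(L/2)$, where $T_k$ is the Chebyshev polynomial,
and this is $\sum_{0\leq i<k/2}c_{k,i}L^{k-2i}$ plus a constant.
\end{proof}

\section{Darboux transformations of $L_0$ and quasi-polynomials}\label{se4}

A \emph{quasi-polynomial} will be a function $p(n)+(-1)^nq(n)$ on $\Z$, with
$p$ and $q$ polynomials. Equivalently, it is a sequence annihilated by a power
of $E^2-1$. Its degree is $\max(\deg p,\deg q)$, and it is even (odd) exactly
when $p$ and $q$ are both even (odd).

\subsection{The operators $L_{N_1,N_2}$}\label{ss4.1}
Let $N_1,N_2\geq0$ and $d=N_1+N_2$. Put $c_i=2$ for $i\leq N_1$ and $c_i=-2$
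for $i>N_1$. Starting from $L^{(0)}=L_0$, consider a chain of Darboux steps
\begin{equation}\label{4.1}
L^{(i-1)}-c_i=\cP_i\cQ_i,\qquad L^{(i)}-c_i=\cQ_i\cP_i,\qquad i=1,\dots,d,
\end{equation}
where $\cP_i=1-h_i(n)E^{-1}$ and $\cQ_i=E-f_i(n)$. Any operator $L^{(d)}$
obtained in this way is denoted by $L_{N_1,N_2}$. As in the explicit formulas
of \cite[\S2]{GI}, the coefficients in \eqref{4.1} are rational functions of
$n$. Thus $L=L_{N_1,N_2}$ means that the coefficients of $L^{(d)}$ are finite
on $\Z$ and agree there with those of $L$; see also Remark~\ref{re4.2}.

\subsection{Characterization by an intertwining operator}\label{ss4.2}
Consider difference operators
\begin{equation}\label{4.2}
Q=\sum_{k=0}^dq_k(n)E^k,\qquad q_d=1,\qquad q_0(n)\neq0\text{ for all }n\in\Z.
\end{equation}
An element of $\ker Q$ is determined by its values at any $d$ consecutive
integers, and these values can be prescribed freely.

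\begin{Proposition}\label{pr4.1}
The operator $L$ is of the form $L_{N_1,N_2}$ if and only if $LQ=QL_0$ for some
operator \eqref{4.2} whose kernel consists of quasi-polynomials.
\end{Proposition}

\begin{proof}
Given the chain \eqref{4.1}, put $Q=\cQ_d\cdots\cQ_1$ and
$P=\cP_1\cdots\cP_d$. Since $L^{(i)}\cQ_i=\cQ_iL^{(i-1)}$, we have $LQ=QL_0$
and
\begin{equation}\label{4.3}
PQ=\prod_{i=1}^d(L_0-c_i)=E^{-d}(E-1)^{2N_1}(E+1)^{2N_2}.
\end{equation}
The coefficients $w_k$ of $QE^{-d}$ are rational functions satisfying
\eqref{2.1}. By induction on $k$ they have no poles in $\Z$, since one such
pole would force a pole at every integer. The same then holds for
$P=(PQ)Q^{-1}$, so \eqref{4.3} is an identity between operators on sequences.
Its coefficient of $E^{-d}$ shows that $q_0$ never vanishes, and its right side
annihilates $\ker Q$, which therefore consists of quasi-polynomials.

Conversely, let $Q$ be given. Its kernel is invariant under $L_0$, and
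$L_0\mp2$ lowers degrees in $(\pm1)^n\C[n]$. Splitting $\ker Q$ into
generalized eigenspaces, we find a basis $\phi_1,\dots,\phi_d$ consisting of
$N_1$ elements of $\C[n]$ followed by $N_2$ elements of $(-1)^n\C[n]$, with
strictly increasing degrees in each group. Then
\begin{equation}\label{4.4}
(L_0-c_i)\phi_i\in\mathrm{span}(\phi_1,\dots,\phi_{i-1}).
\end{equation}
The equations $Q\phi_i=0$ form a linear system for $q_0(n),\dots,q_{d-1}(n)$
whose determinant vanishes at no integer. After the signs $(-1)^n$ are
cancelled, Cramer's rule shows that the $q_k$ are rational in $n$. So are $b_n$
and $a_n$, by \eqref{2.1} for $W=QE^{-d}$ and $k=1,2$.

From now on we work with rational coefficients. A nonzero operator
$\sum_{k=0}^{i-1}e_k(n)E^k$ cannot annihilate all of $\phi_1,\dots,\phi_i$,
because these are independent on every half-line $n\geq n_0$, where for large
$n_0$ its solution space has dimension less than $i$. Suppose that $i-1$ steps
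of \eqref{4.1} have been made, and that $R=\cQ_{i-1}\cdots\cQ_1$ annihilates
$\phi_1,\dots,\phi_{i-1}$. Then $\chi=R\phi_i$ is a nonzero element of
$(\pm1)^n\C(n)$, and $L^{(i-1)}\chi=RL_0\phi_i=c_i\chi$ by \eqref{4.4}. Put
\begin{equation*}
f_i(n)=\frac{\chi(n+1)}{\chi(n)},\qquad h_i(n)=\frac{a_n^{(i-1)}}{f_i(n-1)},
\end{equation*}
where $a_n^{(i-1)}$ is the coefficient of $E^{-1}$ in $L^{(i-1)}$. The equation
for $\chi$ says precisely that $L^{(i-1)}-c_i=\cP_i\cQ_i$. This gives the next
step, and $\cQ_iR$ annihilates $\phi_1,\dots,\phi_i$. At the end,
$Q-\cQ_d\cdots\cQ_1$ has order less than $d$ and annihilates
$\phi_1,\dots,\phi_d$, so it is zero. Hence $L=QL_0Q^{-1}=L^{(d)}$.
\end{proof}

\begin{Remark}\label{re4.2}
Suppose that $Q$ annihilates neither $1$ nor $(-1)^n$. On $(\pm1)^n\C[n]$ the
operator $L_0\mp2$ lowers every degree $\geq2$ by exactly two. The degrees in
each group of the basis are therefore $1,3,5,\dots$, and each group can be
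taken to be a single Jordan chain. These are the data by which $L_{N_1,N_2}$ is
specified in \cite[\S6.1]{I3}.

Such data may produce poles in the intermediate operators, which is why
\eqref{4.1} is read over $\C(n)$. For the chain $\phi_1=6n$, $\phi_2=n^3+1$,
the Casorati determinant $6\,[n(n+1)(2n+1)-1]$ has no integer zero, so
$L_{2,0}$ is a properly bordered operator on $\Z$. Yet $L^{(1)}$ has a pole at
$n=0$. On the other hand, allowing arbitrary sequences $f_i,h_i$ in \eqref{4.1}
yields no further operators, since \eqref{4.3} holds for such chains too.
\end{Remark}

\section{Finite Bessel expansions of the heat kernel}\label{se5}

We first translate \eqref{1.4} into a property of the coefficients in
\eqref{2.4}. Let $\cO_N$ be the space of odd quasi-polynomials of degree less
than $2N$. It has dimension $2N$. We abbreviate $I_j(2t)$ to $I_j$.

\begin{Lemma}\label{le5.1}
Fix $l\in\Z$ and put $\Sigma(r)=\sum_{j>l}r(j)I_j$. Then, for $N\geq0$,
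\begin{equation*}
\Sigma(\cO_N)=\{p_1I_l+p_2I_{l+1}:\ p_1,p_2\in t\,\C[t]
\text{ of degree at most }N\}.
\end{equation*}
\end{Lemma}

\begin{proof}
The elements of $\cO_{N+1}$ are the functions $r(j)=js(j)$ with $s$ an even
quasi-polynomial of degree at most $2N$. The function
$\tilde s(j)=s(j+1)-s(j-1)$ lies in $\cO_N$, and \eqref{1.3} gives
\begin{equation}\label{5.1}
\Sigma(r)=t\left(s(l+1)I_l+s(l)I_{l+1}+\Sigma(\tilde s)\right).
\end{equation}
The triple $(s(l+1),s(l),\tilde s)$ determines $s$, so by counting dimensions
it runs over all of $\C^2\oplus\cO_N$. Thus
$\Sigma(\cO_{N+1})=t\left(\C I_l+\C I_{l+1}+\Sigma(\cO_N)\right)$, and the
lemma follows by induction from $\cO_0=0$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 6.3]{I3}}]\label{th5.2}
For a properly bordered operator $L=E+b_n+a_nE^{-1}$, the following are
equivalent.
\begin{itemize}
\item[(i)] $L=L_{N_1,N_2}$ for some $N_1,N_2\geq0$ and some choice of the
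factorizations \eqref{4.1}.
\item[(ii)] For all $n,m\in\Z$, the heat kernel $u(n,m;t)$ has the form
\eqref{1.4}, where $p_1$ and $p_2$ are polynomials in $t$ vanishing at $t=0$.
\end{itemize}
\end{Theorem}

Throughout the proof $l=m-n$, so that $I_{n-m}=I_l$ and $I_{n-m-1}=I_{l+1}$. By
Lemma~\ref{le5.1}, condition (ii) says that for each pair $(n,m)$ there is an
odd quasi-polynomial $r$ with
\begin{equation}\label{5.2}
u(n,m;t)=I_l+\sum_{j>l}r(j)I_j.
\end{equation}

\subsection{From $L_{N_1,N_2}$ to the heat kernel}\label{ss5.1}
Assume (i) and take $Q$ from Proposition~\ref{pr4.1}. Then $QE^{-d}$ is a wave
operator, so $\Lambda^j=QE^jQ^{-1}$. Fix $n$ and $m$. The column
$\gamma(i)=(Q^{-1})_{i,m}$ satisfies $(Q\gamma)(i)=0$ for $i>m$. Hence it
agrees for all $i>m$ with the element $\phi\in\ker Q$ that has the same values
at $m+1,\dots,m+d$. Put
\begin{equation*}
r(j)=(QE^j\phi)(n)=\sum_{k=0}^dq_k(n)\phi(n+k+j),\qquad j\in\Z.
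\end{equation*}
For $j>l$ all the arguments $n+k+j$ exceed $m$, so
$r(j)=(QE^j\gamma)(n)=(\Lambda^j)_{n,m}$, and \eqref{2.4} becomes \eqref{5.2}.
The function $r$ is a quasi-polynomial because $\phi$ is one. Finally,
$E^j+E^{-j}$ is a polynomial in $L_0$ and so preserves $\ker Q$. Therefore
\begin{equation*}
r(j)+r(-j)=\left(Q(E^j+E^{-j})\phi\right)(n)=0.
\end{equation*}
Thus $r$ is odd, and (ii) holds. \qed

\subsection{From the heat kernel to $L_{N_1,N_2}$}\label{ss5.2}
Assume (ii), and let $|n-m|\leq1$. The sums \eqref{2.4} and \eqref{5.2} over
$j>l$ then involve only indices $j\geq0$. Since $I_j=t^j/j!+\cdots$, their
coefficients agree, and \eqref{2.5} gives
\begin{equation*}
\psi_n(x)\psi_m^*(x)=1-r(l)+\sum_{k\geq0}r(l+k)x^k.
\end{equation*}
As $r$ is a quasi-polynomial, the last sum is a linear combination of the
functions $(1\pm x)^{-i}$ with $i\geq1$. As $r$ is odd, $r(l)=0$ when $n=m$.
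Writing $\deg$ for the order of growth of a rational function at infinity, we
conclude that for $|n-m|\leq1$
\begin{equation}\label{5.3}
\psi_n\psi_m^*\in\C\Big[x,\frac1{1-x^2}\Big],\qquad
\deg(\psi_n\psi_m^*)\leq0,\qquad \deg(\psi_n\psi_n^*)=0.
\end{equation}

We shall use the following observation twice. If a sequence of power series
solves \eqref{2.2a} or \eqref{2.2b}, and two consecutive terms are polynomials,
then all terms are polynomials. Indeed, since $a_n\neq0$ the recurrence can be
run in both directions, and it shows that each of these power series is a
Laurent polynomial.

By \eqref{5.3}, the series $\psi_1/\psi_0=(\psi_1\psi_0^*)/(\psi_0\psi_0^*)$ is
a rational function, equal to $1$ at $x=0$. Write it in lowest terms. After a
change \eqref{2.3}, which does not affect \eqref{5.3}, we may then assume that
\begin{equation*}
\psi_0\text{ and }\psi_1\text{ are coprime polynomials.}
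\end{equation*}
Now all the $\psi_n$ are polynomials. By \eqref{5.3},
$\deg\psi_{n\pm1}\leq-\deg\psi_n^*=\deg\psi_n$ for every $n$, so they all have
the same degree $d$. Hence $Q=WE^d$ is a difference operator of the form
\eqref{4.2}, and $LQ=QL_0$.

To control $\ker Q$, choose polynomials $A,B$ with $A\psi_0+B\psi_1=1$. Then
\begin{equation*}
\psi_m^*=A\,\psi_0\psi_m^*+B\,\psi_1\psi_m^*\in\C\Big[x,\frac1{1-x^2}\Big]
\qquad\text{for }m=0,1.
\end{equation*}
So for some $N$ the series $(1-x^2)^N\psi_m^*$ is a polynomial for $m=0,1$, and
therefore for all $m$. Its degree is $2N-d$, independently of $m$. This means
that $P=(1-E^{-2})^NW^{-1}$ is a difference operator. Since
\begin{equation*}
PQ=(1-E^{-2})^NE^d,
\end{equation*}
the kernel of $Q$ consists of quasi-polynomials, and Proposition~\ref{pr4.1}
gives (i). \qed

\begin{Remark}\label{re5.3}
The operator just constructed satisfies $Qz^n=z^{n+d}\psi_n(1/z)$. Since
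$\psi_0$ and $\psi_1$ are coprime, it annihilates neither $1$ nor $(-1)^n$, so
we obtain the Jordan chains of Remark~\ref{re4.2}. The argument used (ii) only
for $|n-m|\leq1$, and assumed no uniform bound on the degrees of $p_1$ and
$p_2$. Such a bound follows afterwards. By \eqref{4.3}, the function $r$ of
Subsection~\ref{ss5.1} lies in $\cO_{\max(N_1,N_2)}$, so $p_1$ and $p_2$ can be
taken of degree at most $\max(N_1,N_2)$.
\end{Remark}

\begin{Example}\label{ex5.4}
Let $\tau_n=n+\delta$ with $\delta\notin\Z$, and let $L=L_{1,0}$ correspond to
$Q=E-\tau_{n+1}/\tau_n$. In Subsection~\ref{ss5.1} we get
$\phi(i)=\tau_i/\tau_{m+1}$ and $r(j)=-j/(\tau_n\tau_{m+1})$. By \eqref{5.1},
\begin{equation*}
u(n,m;t)=I_{n-m}(2t)
-\frac{t}{\tau_n\tau_{m+1}}\left(I_{n-m}(2t)+I_{n-m-1}(2t)\right).
\end{equation*}
In view of \eqref{1.3}, this agrees with \cite[(1.6)]{GI}, where the operator
is $L-2$ and the kernel has an extra factor $e^{-2t}$.
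\end{Example}

\begin{thebibliography}{99}

\bibitem{AM} M.~Adler and J.~Moser,
\emph{On a class of polynomials connected with the Korteweg-de Vries equation},
Comm. Math. Phys. \textbf{61} (1978), 1--30.

\bibitem{BHY} B.~Bakalov, E.~Horozov and M.~Yakimov,
\emph{B\"acklund--Darboux transformations in Sato's Grassmannian},
arXiv:q-alg/9602010.

\bibitem{GI} F.~A.~Gr\"unbaum and P.~Iliev,
\emph{Heat kernel expansions on the integers},
Math. Phys. Anal. Geom. \textbf{5} (2002), 183--200, arXiv:math/0206089.

\bibitem{H} L.~Haine,
\emph{The spectral matrices of Toda solitons and the fundamental solution of
some discrete heat equations},
Ann. Inst. Fourier \textbf{55} (2005), 1765--1788.

\bibitem{HI} L.~Haine and P.~Iliev,
\emph{A rational analogue of the Krall polynomials},
J. Phys. A \textbf{34} (2001), 2445--2457.

\bibitem{I1} P.~Iliev,
\emph{On the heat kernel and the Korteweg-de Vries hierarchy},
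Ann. Inst. Fourier \textbf{55} (2005), arXiv:math-ph/0504045.

\bibitem{I2} P.~Iliev,
\emph{Finite heat kernel expansions on the real line},
arXiv:math-ph/0504046.

\bibitem{I3} P.~Iliev,
\emph{Heat kernel expansions on the integers and the Toda lattice hierarchy},
arXiv:math-ph/0605079, version dated December 6, 2007.

\bibitem{Mum} D.~Mumford,
\emph{An algebro-geometric construction of commuting operators and of solutions
to the Toda lattice equation, Korteweg-de Vries equation and related non-linear
equations}, in: Proceedings of the International Symposium on Algebraic
Geometry (Kyoto, 1977), Kinokuniya, Tokyo, 1978, 115--153.

\bibitem{UT} K.~Ueno and K.~Takasaki,
\emph{Toda lattice hierarchy},
Adv. Stud. Pure Math. \textbf{4} (1984), 1--95.

\bibitem{W} G.~Wilson,
\emph{Bispectral commutative ordinary differential operators},
J. Reine Angew. Math. \textbf{442} (1993), 177--204.

\end{thebibliography}

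\end{document}
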